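\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}\def\QQ{\mathbb{Q}}\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}\def\FF{\mathbb{F}}
\def\Fc{\mathcal{F}}\def\Ic{\mathcal{I}}\def\Oc{\mathcal{O}}
\def\Uf{\mathfrak{U}}\def\Vf{\mathfrak{V}}
\def\Om{\overline{\Omega}}
\def\Res{\mathrm{Res}}\def\loc{\mathrm{loc}}\def\ad{\mathrm{ad}}

\title[On the rationality of Baum--Bott residues]{On the rationality of the Baum--Bott residues of an algebraic foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corr\^ea and Seade recently disproved the rationality conjecture of Baum and Bott in every codimension $q\geq 2$. We prove that, on a smooth projective variety, the residue of any multiple of $c_q$ of weight at least $q+2$ takes rational values on algebraic classes. In weight $q+2$, no other polynomial in $c_1,\ldots,c_q$ has this property for all foliations. This determines the polynomials for which the conjecture holds for foliations by surfaces on projective manifolds, and answers in the projective case a question of Corr\^ea and Seade on $c_1^2c_2$ and $c_2^2$. The proof localizes the top Chern class of the normal bundle on leaves after reduction modulo $p$.
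\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$ and let $\Fc$ be a foliation of codimension $q\geq 1$ on $X$, that is, a saturated subsheaf of $T_X$ of rank $n-q$ which is closed under the Lie bracket. The \emph{singular set} of $\Fc$ is the locus where $T_X/\Fc$ is not locally free. Away from it, the bracket defines a flat connection on $T_X/\Fc$ in the direction of $\Fc$. A smooth connection of type $(1,0)$ extending this partial connection is called \emph{basic}.

Give $c_j$ the weight $j$ and let $P\in\QQ[c_1,c_2,\ldots]$ be homogeneous of weight $d>q$. By a theorem of Bott, the Chern--Weil form $P(\nabla)$ of a basic connection vanishes. Near a connected component $Z$ of the singular set, Baum and Bott \cite{BB72} resolve $T_X/\Fc$ by real-analytic vector bundles $E_\bullet$, and choose connections $\nabla_\bullet$ on them which are compatible with a basic connection outside a small compact neighborhood of $Z$. The form $P(\nabla_\bullet)$ then has compact support, and its dual class is the \emph{residue}
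$$\Res_P(\Fc,Z)\in H_{2n-2d}(Z,\CC).$$
Its values on the classes of algebraic cycles of codimension $n-d$ in $X$ are called the \emph{numerical residues} of $P$ along $Z$. If $d=n$, the residue is itself a numerical residue.

In weight $q+1$ the residues vary continuously with $\Fc$. Baum and Bott proved that they are rigid in higher weights, and conjectured \cite[(0.50)]{BB72} that
$$\Res_P(\Fc,Z)\in H_{2n-2d}(Z,\QQ)\quad\text{whenever}\quad q+2\leq d\leq n.$$
The conjecture was stated on any complex manifold, for $Z$ compact. Its first case is that of foliations by surfaces, where $d=n=q+2$.

The conjecture holds for the monomials containing some $c_j$ with $j>q$, by the work of Sert\"oz \cite{Ser89} and of Brasselet and Suwa \cite{BS00}. Corr\^ea and Seade \cite{CS26} have just proved it for $q=1$ and disproved it for every $q\geq 2$. In particular, they construct a foliation by surfaces on a projective fourfold with $\Res_{c_1^4}=38-6\sqrt2$. They also show that numerical residues of weight at least $q+2$ are algebraic numbers, and that a product of two polynomials of weight greater than $q$ has rational residues. This last criterion starts in weight $2q+2$. It remains to decide for which polynomials of lower weight the conjecture is true. For $q=2$, Corr\^ea and Seade observe that the residues of $c_1^2c_2$ and $c_2^2$ are integers in their examples, and they leave open whether these residues are always rational.

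\subsection*{Content of the paper}
Our main result needs no assumption on the singularities of $\Fc$.

\begin{theorem}[$q+2\leq d\leq n$]\label{main}
If $P$ belongs to the ideal $(c_q,c_{q+1},\ldots)$, then the numerical residues of $P$ along $Z$ are rational.
\end{theorem}

In the opposite direction, we extend the example of \cite{CS26} to a whole class of polynomials.

\begin{theorem}[$q+2\leq d\leq 2q$]\label{converse}
If $P(c_1,\ldots,c_{2q+1-d},0,0,\ldots)\neq 0$, then there is a foliation of codimension $q$ on a smooth projective variety of dimension $d$ for which $P$ has an irrational residue.
\end{theorem}

In weight $q+2$ the hypotheses of these two theorems are complementary. This settles the case of foliations by surfaces.

\begin{corollary}[$d=n=q+2$]\label{surfaces}
Let $P$ have weight $n\geq 3$. The residues of $P$ are rational for all foliations by surfaces on smooth projective varieties of dimension $n$ if and only if $P$ is a linear combination of
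$$c_n,\qquad c_1c_{n-1},\qquad c_2c_{n-2},\qquad c_1^2c_{n-2}.$$
In particular, on a projective fourfold the residues of $c_1^2c_2$ and $c_2^2$ are always rational.
\end{corollary}

In Section \ref{sec:res} we use Grothendieck duality to define residues on singular varieties in any characteristic. Section \ref{sec:p} is the core of the paper: we show there that in characteristic $p$ the residues in question lie in $\FF_p$. The $p$-th powers of vector fields tangent to the foliation provide a horizontal section of the normal bundle, and a study of its zeros replaces $c_q$ by a combination of leaves. The two theorems are then proved in Section \ref{sec:proofs}.

The use of $p$-th powers to produce invariant hypersurfaces goes back to Brunella and Nicolau \cite{BN99} and Pereira \cite{Per02}. Deducing the rationality of a residue from its reductions modulo almost all primes is the method applied by Katz \cite{Kat70} to the exponents of a connection.

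\subsection*{A model for the numerical residues}
We will work with the following data.
\begin{enumerate}
\item[(D1)] A smooth projective variety $W$ and two disjoint closed subsets $Z,Z'$. We put $V=W\setminus Z'$ and $U=V\setminus Z$, and we assume $U\neq\emptyset$.
\item[(D2)] An involutive subbundle $F\subset T_U$ of rank $r$ and corank $q$, and a vector bundle $N$ on $W$ extending $T_U/F$.
\item[(D3)] A product $\gamma$ of $\dim W-d$ first Chern classes of line bundles on $W$.
\item[(D4)] An effective divisor $\Sigma$, and regular functions $x_1,\ldots,x_r$ on $U^\circ=U\setminus\Sigma$ whose differentials induce a basis of $F^\vee$ on $U^\circ$. We require that the local equations of $\Sigma$ and their iterated derivatives along $F$ generate the unit ideal of $\Oc_U$.
\end{enumerate}

\begin{proposition}\label{model}
Modulo $\QQ$, every numerical residue of $P$ is a $\QQ$-linear combination of integrals
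\begin{equation}\label{integral}
\int_V P(\nabla)\wedge\gamma
\end{equation}
attached to data {\rm(D1)--(D4)}, where $\nabla$ is a connection of type $(1,0)$ on $N|_V$ which is basic outside a compact neighborhood of $Z$.
\end{proposition}

\begin{proof}
Resolving the singularities of the Nash modification gives $X_1\to X$, an isomorphism over the regular set of $\Fc$, on which the normal bundle extends to a vector bundle. The algebraic classes of $X$ are spanned over $\QQ$ by monomials in the Segre classes of vector bundles. Such a monomial is the direct image of a product of divisor classes on a fiber product $W_0$ of projective bundles over $X_1$. Let $U_0\subset W_0$ be the inverse image of the regular set, and let $r_0$ be the rank of the inverse image of $\Fc$ on $U_0$.

Embed $W_0$ in a projective space. Let $\CC^M\subset\PP^M$ be the space of tuples $(\ell_0,\ldots,\ell_{r_0})$ of linear forms, and put $W=W_0\times\PP^M$. Take for $F$, $Z$ and $Z'$ the inverse images under $\pi:W\to X$ of the foliation, of the given component and of the other components. Multiplying by the $M$-th power of the hyperplane class of $\PP^M$, we obtain (D1)--(D3) with $\pi_*\gamma$ equal to the given monomial.

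Take for the $x_i$ the quotients $\ell_j/\ell_0$, $j\geq1$, and the coordinates of $\CC^M$. They are regular and induce a basis of $F^\vee$ outside a divisor $\Sigma$ which contains no fiber $\{u\}\times\PP^M$ with $u\in U_0$. These fibers are tangent to $F$, so (D4) holds.

The numerical residue is $\int P(\pi^*\nabla_\bullet)\wedge\gamma$. Choose $\nabla$ equal to the inverse image of the basic connection outside a small compact neighborhood of $Z$. As in \cite{BS00}, the bundles $\pi^*E_\bullet$ and $N$ define a class in topological $K$-theory with compact supports, whose Chern character is represented by $\mathrm{ch}(\pi^*\nabla_\bullet)-\mathrm{ch}(\nabla)$. The form $P(\pi^*\nabla_\bullet)-P(\nabla)$ is a sum of products of components of this difference by rational polynomials in Chern forms. Its class with compact support is therefore rational.
\end{proof}

\section{Residues on a projective variety}\label{sec:res}

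In this section $k$ is an algebraically closed field and $Y$ is an integral projective variety of dimension $m$ over $k$. We write $\Omega^i_Y$ for the sheaf of K\"ahler $i$-forms and $\Om^i_Y$ for its quotient by torsion. The bundle of lines of a vector bundle $E$ is denoted by $\PP(E)$, and its tautological subbundle by $\Lambda$.

\subsection{Duality and the trace map}
We recall the following from \cite{Lip84}. The dualizing sheaf $\omega_Y$ is a sheaf of rational $m$-forms containing $\Om^m_Y$. If $Y$ is normal, it consists of the forms which are regular on the smooth locus. There is a trace map
$$\int_Y:H^m(Y,\omega_Y)\to k$$
which induces the Grothendieck residue on the local cohomology at each smooth closed point. We fix the signs so that the class of such a point has trace $1$.

\begin{lemma}\label{trace}
Let $\eta\in H^m(Y,\Om_Y^m)$.
\begin{enumerate}
\item[(i)] If $f:Y'\to Y$ is generically \'etale, then $\int_{Y'}f^*\eta=\deg(f)\int_Y\eta$.
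\item[(ii)] If $E$ has rank $s+1$, then $\int_{\PP(E)}c_s(E/\Lambda)\,\eta=\int_Y\eta$.
\item[(iii)] If $Y$ is normal, $L=\Oc(\sum m_DD)$ is a line bundle and $\xi\in H^{m-1}(Y,\Om^{m-1}_Y)$, then $\int_Yc_1(L)\,\xi=\sum m_D\int_D\xi|_D$.
\item[(iv)] The trace of an integral polynomial in Chern classes of vector bundles lies in the image of $\ZZ$.
\item[(v)] If $Y$ is normal, $k$ has characteristic $p$ and $\mathsf C$ is the Cartier operator, then $(\int_Y\mathsf C\zeta)^p=\int_Y\zeta$ for all $\zeta\in H^m(Y,\omega_Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a coherent sheaf $\mathcal G$ and a smooth closed point $y$, the map $H^m_y(\mathcal G)\to H^m(Y,\mathcal G)$ is surjective. Indeed, its dual sends a morphism $\mathcal G\to\omega_Y$ to its completion at $y$, and $\omega_Y$ is torsion-free. We may thus assume that $\eta$ is supported at a general point, over which $f$ is \'etale and $E$ is trivial. This gives (i) and (ii).

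In (iii) the restriction makes sense because $Y$ is smooth at the generic point of $D$. Let $g_\alpha$ be local equations of the divisor. Multiplication by $c_1(L)$ is given by the cocycle $d\log(g_\alpha/g_\beta)$. In the residual complex of $Y$, it is therefore homotopic to the map which sends a form $\xi$ to the polar part of $d\log g_\alpha\wedge\xi$. Along $D$ this form has at most a simple pole, with residue $m_D\xi|_D$. This gives (iii).

For (iv), pass to a birational model on which the bundles have complete flags, and apply (i) and (iii) repeatedly. Finally, (v) holds because $\mathsf C$ is $p^{-1}$-linear and fixes the class of a smooth point, which spans $H^m(Y,\omega_Y)$.
\end{proof}

\subsection{Refined Chern classes}\label{refined}
Let $Z,Z'$ be disjoint closed subsets of $Y$, and define $V$ and $U\neq\emptyset$ as in (D1). Let $\Ic\subset\Omega^1_U$ be a coherent subsheaf of generic rank $\kappa$, and let $\Ic^i$ be the image of $\Ic^{\otimes i}$ in $\Omega^i_U$.

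Choose a finite affine open cover $\Vf$ of $V$ containing a cover $\Uf$ of $U$. Consider the \v Cech cochains of $\Vf$ with values in $\Omega^i$ whose restriction to $\Uf$ takes values in $\Ic^i$, and let $R^i(Y)$ be the $i$-th cohomology group of this complex. The complex represents the homotopy fiber of
$$R\Gamma(V,\Omega^i)\to R\Gamma(U,\Omega^i/\Ic^i),$$
so $R^i(Y)$ does not depend on the covers. The cup product and the usual homotopy for its commutativity preserve the condition imposed on $\Uf$. Hence $R(Y)=\bigoplus R^i(Y)$ is a commutative ring. It is functorial for the morphisms which respect $Z$, $Z'$ and $\Ic$.

An \emph{$\Ic$-bundle} is a vector bundle $E$ on $Y$ with a connection
$$E|_U\to E|_U\otimes(\Omega^1_U/\Ic).$$
Choose an algebraic connection $\nabla_\alpha$ on each member of $\Vf$, lifting the given one on the members of $\Uf$. The differences $\epsilon_{\alpha\beta}=\nabla_\alpha-\nabla_\beta$ form a cocycle, with values in $\mathrm{End}(E)\otimes\Ic$ on $\Uf$. Another choice changes it by the coboundary of a cochain with the same property.

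As in Atiyah's construction \cite{Ati57}, we evaluate the polarization of an invariant polynomial of degree $i$ on $\epsilon\cup\cdots\cup\epsilon$. This defines classes $c_i(E)\in R^i(Y)$ lifting the Chern classes of $E|_V$. We will only use degrees $i$ for which $i!$ is invertible in $k$. The Whitney formula holds for exact sequences of $\Ic$-bundles, since the $\nabla_\alpha$ can then be chosen triangular.

If $a>\kappa$, then $\Ic^a$ is a torsion sheaf. A cocycle representing an element of $R^a(Y)$ thus vanishes on $\Uf$ modulo torsion, and we obtain a map
$$\loc:R^a(Y)\to H^a_Z(V,\Om^a)=H^a_Z(Y,\Om^a).$$
By construction,
\begin{equation}\label{module}
\loc(\alpha\beta)=\loc(\alpha)\cup\beta\qquad\text{for }\alpha\in R^a(Y),\ a>\kappa,
\end{equation}
where on the right $\beta\in R^b(Y)$ is replaced by its image in $H^b(V,\Omega^b)$.

\begin{definition}
For $\alpha\in R^a(Y)$ with $a>\kappa$ and $\gamma\in H^{m-a}(Y,\Omega^{m-a})$, we put
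$$\Res_Y(\alpha;\gamma)=\int_Y\loc(\alpha)\cup\gamma.$$
\end{definition}

\begin{lemma}[$k=\CC$]\label{compare}
For data {\rm(D1)--(D3)} and $\Ic=F^\perp$, the integral \eqref{integral} is equal to $\Res_W(P(N);\gamma)$.
\end{lemma}

\begin{proof}
Since $\gamma$ has pure type, only the $(d,d)$-part of $P(\nabla)$ contributes to \eqref{integral}. This part is computed from the $(1,1)$-part of the curvature. Let $K$ be a compact neighborhood of $Z$ outside which $\nabla$ is basic. In the \v Cech--Dolbeault complex, the cochain $(\nabla-\nabla_\alpha)$ is a homotopy between that part of the curvature and $\epsilon$. Over $V\setminus K$, and for indices in $\Uf$, these three cochains have coefficients in $\Ic$. As $\Ic^d=0$, the resulting homotopy between the two representatives of $P(N)$ vanishes there. They therefore define the same class in $H^d_K(V,\Omega^d)$, up to the usual power of $2\pi i$ which compares the trace with integration.
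\end{proof}

\section{The top Chern class of a foliation in characteristic $p$}\label{sec:p}

Throughout this section $\psi\in\ZZ[c_1,\ldots,c_q]$ is homogeneous of weight $e\geq2$ and $d=q+e$. We are given data (D1)--(D4) over an algebraically closed field $k$ of characteristic $p>d$. We do not assume that $F$ is closed under $p$-th powers.

\begin{theorem}[$e\geq2$, $p>q+e$]\label{charp}
We have $\Res_W(c_q(N)\psi(N);\gamma)\in\FF_p$.
\end{theorem}

\subsection{Invariant subvarieties}
We consider integral projective varieties $Y$ with a morphism $\pi:Y\to W$, such that $Y_U=\pi^{-1}(U)$ is not empty and the action of $F$ by derivations lifts $\Oc$-linearly to $Y_U$. An \emph{$F$-bundle} on $Y$ is a vector bundle with a flat connection along $F$ over $Y_U$; an example is $\pi^*N$. A closed subvariety is \emph{invariant} if it meets $Y_U$ and its ideal is stable under $F$ there.

An \emph{$F$-variety} is a variety obtained from $W$ by repeatedly taking invariant subvarieties and Grassmann bundles of $F$-bundles. The tautological bundles are again $F$-bundles. If $E$ is an $F$-bundle on $Y$, a horizontal subspace of $E\otimes k(Y)$ extends to a horizontal subbundle on an $F$-variety birational to $Y$, namely the closure of its graph. Inverse images of bundles will be omitted from the notation.

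The image of an $F$-variety in $W$ is invariant. By (D4), \emph{every invariant subvariety of $W$ meets $U^\circ$}.

On an $F$-variety $Y$ we use the inverse images of $Z$ and $Z'$, and we take for $\Ic$ the kernel of the surjection $\Omega^1_{Y_U}\to F^\vee$. Its generic rank is
$$\kappa(Y)=\dim Y-r.$$
The $F$-bundles are $\Ic$-bundles. We define a linear form on $R^{\kappa(Y)}(Y)$ by
$$\rho_Y(\alpha)=\Res_Y(\alpha\,\psi(N);\gamma).$$
By Lemma \ref{trace}(i), it is unchanged by birational morphisms of $F$-varieties. Theorem \ref{charp} asserts that $\rho_W(c_q(N))\in\FF_p$.

\begin{lemma}[$\kappa(Y)\geq1$]\label{cut}
Let $L$ be an $F$-bundle of rank one on an $F$-variety $Y$, with a non-zero horizontal rational section $s$. Let $\alpha\in R^{\kappa(Y)-1}(Y)$ be a Chern class of an $F$-bundle. Then
$$\rho_Y(c_1(L)\alpha)\in\FF_p+\sum_D\FF_p\,\rho_D(\alpha),$$
where $D$ runs over the invariant prime divisors in the support of the Cartier divisor of $s$.
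\end{lemma}

\begin{proof}
Put $\kappa=\kappa(Y)$. Since $e\geq2$, the class $\alpha\,\psi(N)$ has degree greater than $\kappa$, so $\xi=\loc(\alpha\,\psi(N))\cup\gamma$ is defined. Let $\sum m_\Delta\Delta$ be the divisor of $s$ on the normalization of $Y$. By \eqref{module} and Lemma \ref{trace},
$$\rho_Y(c_1(L)\alpha)=\sum m_\Delta\int_\Delta\xi.$$
If $\Delta$ lies over $Z'$, then $\xi|_\Delta=0$. If $\Delta$ lies over $Z$, then $\xi|_\Delta$ is an ordinary Chern polynomial and its trace lies in $\FF_p$.

Otherwise the image $D$ of $\Delta$ meets $Y_U$. The class $\xi|_\Delta$ is represented by forms of top degree pulled back from $D$, so it vanishes if $\Delta\to D$ is inseparable. We may therefore assume that $\Delta\to D$ is separable and that $p\nmid m_\Delta$. It suffices to show that $D$ is invariant, for then $\int_\Delta\xi=\deg(\Delta/D)\,\rho_D(\alpha)$.

Let $\Oc$ be the local ring of the normalization at the generic point of $\Delta$, and let $t$ be a uniformizer. The forms in $\Omega^1_\Oc$ which annihilate $F$ make up a direct summand $J$ of rank $\kappa$. Lift the connection of $L$ to a connection $\nabla$ near the generic point of $D$. Then $\nabla s/s$ annihilates $F$, and it differs from $m_\Delta\,dt/t$ by a regular form. So $J$ contains an element congruent to $dt$ modulo $t$, and the image of $J$ in $\Omega^1_{k(\Delta)}$ has dimension at most $\kappa-1$.

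By separability, the image of $\Ic$ in $\Omega^1_{k(D)}$ also has dimension at most $\kappa-1$. Its cokernel thus has dimension at least $r$. This cokernel is the quotient of $F^\vee\otimes k(D)$ by the linear forms $v\mapsto v(f)$, with $f$ in the ideal of $D$. All these forms must vanish, which means that $D$ is invariant.
\end{proof}

\subsection{The case $\kappa=0$}
Here $F$ spans the derivations of $k(Y)$, so that $Y$ plays the role of a leaf. We need the following consequence of the theory of $p$-curvature, for which we refer to \cite[\S5]{Kat70}.

\begin{lemma}\label{flag}
Let $K$ be a function field over $k$ and let $M$ be a $K$-vector space of dimension less than $p$ with a flat connection. Then $M$ has a complete horizontal flag over a finite extension of $K$ of degree prime to $p$.
\end{lemma}

\begin{proof}
By induction it is enough to find a horizontal line. In a separating transcendence basis, the $p$-curvature is given by the commuting $K$-linear operators $\nabla_i^p$. They commute with the connection, so their characteristic polynomials have coefficients in $K^p$. After a tower of extensions of degree less than $p$, they have a common eigenspace $M_1\neq0$. The eigenvalues are separable over $K^p$, hence killed by all derivations, so $M_1$ is horizontal.

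Let $\theta$ be a connection matrix of $M_1$. The form $\tau=\mathrm{tr}(\theta)/\dim M_1$ is closed. The flat connection $\nabla-\tau$ on $M_1$ has trivial determinant and scalar $p$-curvature, so its $p$-curvature is zero. By Cartier's theorem it has a horizontal basis. Any vector of this basis spans a line which is horizontal for $\nabla$.
\end{proof}

\begin{proposition}[$\kappa(Y)=0$]\label{leaf}
We have $\rho_Y(1)\in\FF_p$.
\end{proposition}

\begin{proof}
By Lemma \ref{flag}, there is a normal projective variety $Y'$, generically finite of degree prime to $p$ over $Y$, on which $N$ has a complete flag of generically horizontal subbundles. Apply Section \ref{refined} to $Y'$, with $\Ic$ the torsion subsheaf of $\Omega^1$. The graded pieces of the flag are then $\Ic$-bundles. By Lemma \ref{trace}(i) and the Whitney formula, it suffices to show that
$$a=\Res_{Y'}(c_1(L_1)c_1(L_2);\gamma')$$
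lies in $\FF_p$, where $L_1$ and $L_2$ are line bundles with flat connections over $Y'_U$, and $\gamma'$ is a product of first Chern classes.

Let $\Omega^{[i]}$ be the sheaf of $i$-forms which are regular on the smooth locus of $Y'$. The Cartier operator $\mathsf C$ maps the closed sections of $\Omega^{[i]}$ to $\Omega^{[i]}$. It is multiplicative and fixes logarithmic differentials.

Represent $\alpha_j=\loc(c_1(L_j))\in H^1_Z(\Omega^{[1]})$ by using the given connection on the members of $\Uf$ and trivial connections on the other members of $\Vf$. The cocycle so obtained consists of closed forms. It differs from the cocycle of logarithmic differentials of transition functions by the coboundary of a cochain of closed forms. Applying $\mathsf C$ therefore gives a class $\alpha_1'\in H^1_Z(\Omega^{[1]})$ which, like $\alpha_1$, maps to $c_1(L_1)$ in the cohomology of $Y'\setminus Z'$. In $H^2_Z(\Omega^{[2]})$ we get
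$$\alpha_1\,c_1(L_2)=\alpha_1\alpha_2=c_1(L_1)\,\alpha_2=\alpha_1'\alpha_2=\alpha_1'\,c_1(L_2).$$
So the class $\alpha_1c_1(L_2)\gamma'$ is fixed by $\mathsf C$, and $a^p=a$ by Lemma \ref{trace}(v).
\end{proof}

\subsection{The case of a unipotent bundle}
A vector space over $k(Y)$ with a connection along $F$ is called \emph{unipotent} if it has a horizontal filtration whose successive quotients are spanned by horizontal vectors. An $F$-bundle $E$ on $Y$ is \emph{unipotent} if $E\otimes k(Y')$ is unipotent for every morphism of $F$-varieties $Y'\to Y$. Both properties pass to quotients and to inverse images.

\begin{proposition}\label{unipotent}
If $E$ is a unipotent $F$-bundle of rank $\kappa=\kappa(Y)$ on $Y$, then $\rho_Y(c_\kappa(E))\in\FF_p$.
\end{proposition}

\begin{proof}
We argue by induction on $\kappa$, the case $\kappa=0$ being Proposition \ref{leaf}. If $\kappa\geq1$, then $E$ has a non-zero horizontal rational section. After a birational modification we may assume that it is a section of a horizontal line subbundle $L$. We have $c_\kappa(E)=c_1(L)c_{\kappa-1}(E/L)$. On an invariant prime divisor $D$, the bundle $E/L$ is unipotent of rank $\kappa(D)$. We conclude by Lemma \ref{cut}.
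\end{proof}

\subsection{A horizontal section of the normal bundle}
The bundle $N$ need not be unipotent. We construct a section of $N$ whose derivative has a unipotent cokernel along every invariant subvariety on which the section vanishes.

On $U^\circ$, let $v_1,\ldots,v_r$ be the basis of $F$ such that $v_i(x_j)=\delta_{ij}$. The brackets $[v_i,v_j]$ lie in $F$ and kill all the $x_l$, so they vanish. We identify $N|_{U^\circ}$ with the sheaf of vector fields which kill all the $x_l$. Its connection is then given by the commuting operators $\nabla_i=\ad(v_i)$. For $l\geq1$, the vector fields $v_i^{p^l}$ are horizontal sections of $N$. Put
\begin{equation}\label{w}
z_i=v_i^{p^{q+1}},\qquad w=\sum_{i=1}^r x_i^p\,z_i^p.
\end{equation}
Then $w$ is a horizontal section of $N$ over $U^\circ$. Along a subvariety on which $w$ vanishes, $\ad(w)$ induces a linear endomorphism $A$ of $N$. Up to sign, $A$ is the derivative of the section $w$ in the directions of $N\subset T_W$. If the subvariety is invariant, $A$ is horizontal.

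\begin{lemma}\label{key}
Let $Y\subset W$ be an invariant subvariety on which $w$ vanishes. Then the cokernel of $A$ on $N\otimes k(Y)$ is unipotent.
\end{lemma}

\begin{proof}
Let $K=k(Y)$ and let $K_0\subset K$ be the subfield killed by all the $v_i$. We first show that each $z_i$ vanishes on $Y$.

Let $\mathfrak u\subset N\otimes K$ be the $K_0$-span of the $v_i^{p^l}$, $l\geq1$. Horizontal vectors which are independent over $K_0$ are independent over $K$, as one sees by differentiating a shortest relation. Hence $\mathfrak u\otimes_{K_0}K$ injects into $N\otimes K$, and $\dim_{K_0}\mathfrak u\leq q$.

Since $Y$ is invariant, the elements of $\mathfrak u$ are commuting $K_0$-derivations of $K$. So $\phi(u)=u^p$ is a $p$-linear endomorphism of $\mathfrak u$. Extend it to $\mathfrak u\otimes_{K_0}\overline K$ by $\phi(u\otimes c)=u^p\otimes c^p$. As $\overline K$ is perfect, Fitting's lemma shows that $\phi$ is injective on the image of $\phi^q$. Now $z_i=\phi^q(v_i^p)$, and
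$$\phi\Big(\sum z_i\otimes x_i\Big)=w|_Y=0.$$
Therefore $\sum x_iz_i=0$ in $N\otimes K$. Applying $\nabla_j$ gives $z_j|_Y=0$.

It follows that $A_i=\ad(z_i)=\nabla_i^{p^{q+1}}$ acts $K$-linearly on $N\otimes K$. These operators commute with each other and with the $\nabla_j$. Setting $B=\sum x_iA_i$, we have
$$A=\sum x_i^pA_i^p=B^p,\qquad[\nabla_j,B]=A_j,\qquad[\nabla_j,A_j]=0.$$
All these operators act on the cokernel $M$ of $A$. There $B$ is nilpotent, so $B^q=0$. Taking $q$ times the commutator of this relation with $\nabla_j$, we find $q!\,A_j^q=0$. Since $p>q$, the commuting operators $\nabla_j$ are nilpotent on $M$. Every non-zero horizontal quotient of $M$ thus contains a non-zero horizontal vector, and $M$ is unipotent.
\end{proof}

\subsection{The case of the normal bundle}

\begin{proof}[Proof of Theorem \ref{charp}]
If $w=0$, then $N$ is unipotent by Lemma \ref{key}, and Proposition \ref{unipotent} applies.

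Assume that $w\neq0$, and let $\widetilde W\subset\PP(N)$ be the closure of the graph of the line spanned by $w$. It is an $F$-variety birational to $W$. On it, $w$ is a horizontal rational section of $\Lambda$, and
$$c_q(N)=c_1(\Lambda)\,c_{q-1}(N/\Lambda).$$
By Lemma \ref{cut}, it suffices to prove that $\rho_D(c_{q-1}(N/\Lambda))\in\FF_p$ for each invariant component $D$ of the divisor of $w$.

The image $Y$ of $D$ in $W$ is invariant, so it meets $U^\circ$. Over $U^\circ$, the variety $\widetilde W$ is the blow-up of the zero scheme of $w$, and the divisor of $w$ is the exceptional divisor. Hence $w$ vanishes on $Y$, and $D$ is the projectivization of an irreducible component $C\subset N|_Y$ of the normal cone of this zero scheme. A normal cone in a smooth variety is invariant under the natural action of the ambient tangent bundle \cite[Lemma 3.2]{BF97}. Here this is the action by translations through the derivative of $w$. It preserves each irreducible component, because the groups which act are connected. So \emph{$C$ is stable under translation by the image of $A$}.

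At the generic point of $D$, the subspace $\Lambda+\mathrm{im}(A)$ of $N$ is horizontal. Let $s+1$ be its dimension. It defines a rational map $g$ from $D$ to the Grassmann bundle of $(s+1)$-planes of $N$, and the closure $G$ of the image of $g$ is an $F$-variety. Let
$$0\to S\to N\to Q\to0$$
be the tautological sequence on $G$.

Let $\ell$ be a general point of $D$, seen as a line of $N$. By the invariance of $C$, a general line $\ell'\subset\ell+\mathrm{im}(A)$ is again a point of $D$, and $g(\ell')=g(\ell)$. The natural morphism $\PP(S)\to\PP(N)$ therefore maps $\PP(S)$ birationally onto $D$, with inverse $\ell\mapsto(g(\ell),\ell)$. In particular
$$\kappa(G)=\kappa(D)-s=q-1-s=\mathrm{rank}(Q).$$
On $\PP(S)$ the Whitney formula gives $c_{q-1}(N/\Lambda)=c_s(S/\Lambda)\,c_{q-1-s}(Q)$. The class $c_{q-1-s}(Q)\psi(N)$ has degree greater than $\kappa(G)$, so a cocycle representing it on $G$ already vanishes on $\Uf$ modulo torsion. The localized class on $\PP(S)$ is thus the product of $c_s(S/\Lambda)$ with the inverse image of the localized class on $G$. By Lemma \ref{trace}(i) and (ii),
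$$\rho_D(c_{q-1}(N/\Lambda))=\rho_G(c_{q-1-s}(Q)).$$

In view of Proposition \ref{unipotent}, it remains to see that $Q$ is unipotent. The composite $N\xrightarrow{A}N\to Q$ vanishes at the generic point of $G$, hence on all the part of $G$ lying over $U^\circ$. Let $G'\to G$ be a morphism of $F$-varieties and let $Y'\subset Y$ be the image of $G'$ in $W$. Then $Y'$ is invariant, meets $U^\circ$, and $w$ vanishes on it. So $Q\otimes k(G')$ is a quotient of $\mathrm{coker}(A|_{Y'})\otimes k(G')$, which is unipotent by Lemma \ref{key}.
\end{proof}

\section{Rational and irrational residues}\label{sec:proofs}

\subsection{The multiples of $c_q$}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{model} it is enough to treat the integrals \eqref{integral}. The monomials containing some $c_j$ with $j>q$ contribute zero, since $N$ has rank $q$. After clearing denominators, we may assume that $P=c_q\psi$ with $\psi$ as in Section \ref{sec:p}. By Lemma \ref{compare}, we have to prove that the complex number
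$$a=\Res_W(c_q(N)\psi(N);\gamma)$$
is rational.

There is a finitely generated subring $\mathcal A\subset\CC$, containing $1/d!$, over which the data (D1)--(D4), the covers and the connections $\nabla_\alpha$ are defined. The last condition in (D4) amounts to finitely many identities on affine open sets. Enlarging $\mathcal A$, we may therefore assume that $W_{\mathcal A}$ is smooth and projective over $\mathcal A$ and that all its geometric fibers satisfy (D1)--(D4). The cocycle which computes $a$ is defined over $\mathcal A$, and the trace map of a smooth projective morphism commutes with base change. So $a\in\mathcal A$, and by Theorem \ref{charp} the image of $a$ in the residue field of every maximal ideal of $\mathcal A$ lies in the prime field.

The image of $\mathrm{Spec}\,\mathcal A\to\mathrm{Spec}\,\ZZ[a]$ contains a non-empty open set. All the closed points of this open set then have a prime residue field. This is impossible if $a$ is transcendental. Hence $\QQ(a)$ is a number field in which almost all primes split completely, and $\QQ(a)=\QQ$ by the Chebotarev density theorem.
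\end{proof}

\subsection{The other polynomials}
The construction below follows that of Corr\^ea and Seade \cite[Theorem B]{CS26}, whose basic example is a $\PP^2$-bundle over an abelian surface. We vary the dimensions of the base and of the fiber, together with the weights of the vertical vector field.

\begin{proof}[Proof of Theorem \ref{converse}]
Put $b=d-q-1\geq1$ and $t=2q+2-d\geq2$. Write $\lambda\mapsto\lambda'$ for the conjugation of $\QQ(\sqrt2)$, and let $\Gamma\subset\CC^2$ be the lattice of the points $(\mu+i\nu,\mu'+i\nu')$ with $\mu,\nu\in\ZZ[\sqrt2]$. Let $T=(\CC^2/\Gamma)^b$, with coordinates $(y_j,z_j)$ on the $j$-th factor.

For $\lambda\in\ZZ[\sqrt2]$, consider the Hermitian form
$$H_\lambda=\lambda'\sum|y_j|^2+\lambda\sum|z_j|^2.$$
Its imaginary part is integral on $\Gamma^b$, since its values are traces of elements of $\ZZ[\sqrt2]$. By the Appell--Humbert theorem \cite[\S2]{Mum70}, there is a line bundle $L_\lambda$ on $T$ whose factor of automorphy for $u\in\Gamma^b$ is a constant multiple of $\exp(\pi H_\lambda(\cdot,u))$. We have
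$$c_1(L_\lambda)=\lambda'\alpha+\lambda\beta,\qquad\alpha=\tfrac i2\sum dy_j\wedge d\bar y_j,\qquad\beta=\tfrac i2\sum dz_j\wedge d\bar z_j.$$
The bundle $L_1$ is ample, so $T$ is projective and $\delta=\binom{2b}{b}\int_T\alpha^b\beta^b$ is a positive integer.

Choose non-zero $\lambda_1,\ldots,\lambda_t\in\ZZ[\sqrt2]$ and put
$$X=\PP(\Oc\oplus L_{\lambda_1}\oplus\cdots\oplus L_{\lambda_t}).$$
This variety has dimension $2b+t=d$. It contains the total space of $\bigoplus L_{\lambda_i}$, with fiber coordinates $w_i$. Let $v=\sum\lambda_iw_i\,\partial/\partial w_i$. An element of $\Gamma^b$ changes $\partial/\partial z_j$ by a constant multiple of $v$. The commuting fields $v,\partial/\partial z_1,\ldots,\partial/\partial z_b$ therefore define a foliation $\Fc$ on $X$, of codimension $b+t-1=q$. They form local bases of $\Fc$ on the total space, and the zero section $Z\simeq T$ is a connected component of the singular set.

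The field $v$ acts by Lie derivative on the resolution $0\to\Fc\to T_X$ of the normal sheaf. By a partition of unity, the connections which define the residue can be chosen so that $\nabla_v$ equals this action outside a compact neighborhood of $Z$. Since $d=\dim X$, the residue is then the contribution of $Z$ to Bott's formula for the vector field $v$ \cite{Bot67}. This is the integral over $Z$ of the equivariant class $P(T_X-\Fc)$, divided by the equivariant Euler class of the normal bundle of $Z$. Now $\Fc|_Z$ and $T_Z$ have trivial Chern classes and $v$ acts trivially on them. Let $\sigma_j$ be the elementary symmetric functions of $\xi=(\xi_1,\ldots,\xi_t)$, and put
$$\Phi(\xi)=\frac{P(\sigma_1,\ldots,\sigma_t,0,\ldots)}{\xi_1\cdots\xi_t}.$$
With $\lambda=(\lambda_1,\ldots,\lambda_t)$, the formula reads
$$\Res_P(\Fc,Z)=\int_T\Phi\big((1+\beta)\lambda+\alpha\lambda'\big).$$
The Laurent polynomial $\Phi$ is homogeneous of degree $2b$. Extracting the coefficient of $\alpha^b\beta^b$ by Taylor's formula, we obtain
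\begin{equation}\label{formula}
\Res_P(\Fc,Z)=\frac{\delta}{b!}\,\Psi(\lambda,\lambda'),\qquad\Psi(\xi,\eta)=\Big(\sum_{i=1}^t\eta_i\frac{\partial}{\partial\xi_i}\Big)^b\Phi(\xi).
\end{equation}

Suppose that \eqref{formula} is rational for every choice of $\lambda$. Since $\Psi$ has rational coefficients, conjugation gives $\Psi(\lambda,\lambda')=\Psi(\lambda',\lambda)$. The pairs $(\lambda,\lambda')$ are Zariski dense in $\CC^{2t}$, so $\Psi(\xi,\eta)=\Psi(\eta,\xi)$. Being a polynomial in $\eta$, the function $\Psi$ is then a polynomial in $\xi$ as well. In particular each $\partial^b\Phi/\partial\xi_i^b$ is a polynomial, so no negative power of $\xi_i$ occurs in $\Phi$. The numerator of $\Phi$ thus vanishes for $\xi_t=0$. This means that $P(c_1,\ldots,c_{t-1},0,\ldots)=0$, contrary to the hypothesis.
\end{proof}

\subsection{The case $d=q+2$}

\begin{proof}[Proof of Corollary \ref{surfaces}]
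The monomials of the statement span the part of weight $n$ of the ideal $(c_{n-2},c_{n-1},\ldots)$. Their residues are numerical, hence rational by Theorem \ref{main}. If $P$ lies outside their span, then $n\geq4$ and $P(c_1,\ldots,c_{n-3},0,\ldots)\neq0$. Theorem \ref{converse} applies with $q=n-2$.
\end{proof}

\begin{remark}
Our proof uses the algebraicity of the foliation and of the classes on which the residue is evaluated. It does not decide the question of Corr\^ea and Seade on arbitrary complex manifolds, and for $d<n$ it says nothing about the values of the residue on non-algebraic classes. For $d>q+2$, Theorems \ref{main} and \ref{converse} do not cover the monomials whose largest index $j$ satisfies $2q+2-d\leq j<q$.
\end{remark}

\end{document}
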